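# A Complete Degree Selection Rule for Nonlinear Mixing of Collective Modes in Harmonically Trapped Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which polynomial degrees of collective modes can mix in a harmonically trapped Bose–Einstein condensate in the hydrodynamic limit. A mode whose density fluctuation has degree $d+2$ is assigned the level $d$. Modes mix only if the sum of their levels is even and no level exceeds the sum of the others. This rule holds for every trap anisotropy and at every order of perturbation theory, with virtual intermediate modes included, and it requires no trial wave function. It forbids infinitely many exact resonances that parity and angular momentum allow. The rule is optimal: every allowed set of levels has a nonzero mixing weight in some trap, and every allowed triple occurs as an exact resonance with nonzero coupling.

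## I. Introduction

In the hydrodynamic limit, the collective modes of a harmonically trapped Bose–Einstein condensate (BEC) have polynomial density fluctuations [1,2]. Their nonlinear mixing has been observed as harmonic generation, Beliaev decay, and beating [3,4]. To explain the beating, Mizoguchi, Watabe, and Nikuni [5] computed three-mode mixing weights among the three quadrupole and three scissors modes, using a Gaussian trial function. They found that many weights vanish, so that the mixing is selective.

These six modes are well understood. Their resonances and matrix elements were studied in Refs. [6–8], and they belong to a closed family of exact affine flows [9]. For other modes, general overlap formulas are available [10], together with the rules that follow from parity and angular momentum. Polynomial perturbations of bounded degree are also known to form closed systems in the linear stability problem of affine flows [11]. Three questions remain. (1) Does the full spectrum obey a selection rule beyond those of spatial symmetry? (2) Does that rule survive at higher orders, where virtual modes contribute? (3) Can it be strengthened?

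In this paper we answer these questions in the hydrodynamic limit. A mode has *level* $d$ if its density fluctuation has degree $d+2$, so the six modes of Ref. [5] make up level zero. We show that the modes in any mixing process must satisfy

$$
\sum_{j=1}^k d_j\ \text{ is even},\qquad 0\le d_i\le\sum_{j\ne i}d_j\quad\text{for every } i. \tag{1}
$$

We call such a list of levels, or of modes, *allowed*. We also show that no stronger condition on the levels holds for all traps.

The displacement expansion that we use is standard for stars and fluid tori [12], and selection rules for polynomial eigenfunctions have precedents in other systems. The closest is a triangle rule for the one-dimensional vertical overlaps of three modes of a thin accretion disk [13]. Related rules are known for inertial modes of an incompressible star [14] and for waves in anti-de Sitter space [15]. Our contribution is the rule (1) for an arbitrary three-dimensional harmonic trap, its validity to all orders for an irrotational fluid, and its optimality.

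## II. Variational analysis

We neglect the quantum pressure in the Gross–Pitaevskii equation and take the trap $V=\frac m2\sum_i\omega_i^2x_i^2$. We allow a local chemical potential $gn^\gamma$ with any $\gamma>0$. A BEC has $\gamma=1$, and a unitary Fermi gas has $\gamma=2/3$. The equilibrium density is proportional to $h^\alpha$, where

$$
h=1-|\mathbf u|^2,\qquad u_i=x_i/R_i,\qquad R_i^2=\frac{2\mu}{m\omega_i^2},\qquad \alpha=\frac1\gamma .
$$

We denote by $\langle\cdot\rangle$ the average over the unit ball with weight $h^\alpha$. For vector fields we use the inner product $(\boldsymbol\eta,\boldsymbol\eta')=\sum_i\omega_i^{-2}\langle\eta_i\eta_i'\rangle$. The mode equations are obtained in three steps.

First, we let the fluid element labeled by $\mathbf u$ move to $x_i=R_i[u_i+\eta_i(\mathbf u,t)]$. This description includes the motion of the surface exactly. The density of the element is divided by $J=\det(1+M)$, where $M_{ij}=\partial_j\eta_i$. In units of $2\mu N$, the Lagrangian is

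$$
L=\frac12(\dot{\boldsymbol\eta},\dot{\boldsymbol\eta})-\frac12\langle|\mathbf u+\boldsymbol\eta|^2\rangle-\frac{\langle hJ^{-\gamma}\rangle}{2(1+\gamma)}, \tag{2}
$$

and the equation of motion is

$$
\ddot\eta_i=-\omega_i^2F_i,\qquad \mathbf F=\mathbf u+\boldsymbol\eta+\tfrac12(1+M^{\mathrm T})^{-1}\nabla(hJ^{-\gamma}). \tag{3}
$$

Second, we find the linear modes. To first order $\mathbf F=\nabla\phi$, where

$$
\phi=\mathbf u\cdot\boldsymbol\eta-\frac\gamma2\,h\,\nabla\cdot\boldsymbol\eta . \tag{4}
$$

The fluctuation of the local chemical potential is $2\mu\phi$, so $\phi$ is proportional to the density fluctuation of a BEC. For any polynomial $f$, integration by parts gives

$$
\langle\boldsymbol\eta\cdot\nabla f\rangle=2\alpha\langle\phi f/h\rangle . \tag{5}
$$

The linear operator $\eta_i\mapsto\omega_i^2\partial_i\phi$ is therefore symmetric and nonnegative. It also does not raise the polynomial degree.

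Let $\mathcal V_d$ be the space of polynomial vector fields of degree $d+1$ that are orthogonal to all those of lower degree. This space is finite dimensional and independent of the $\omega_i$. The linear operator preserves it, so we can choose an orthonormal basis of modes $\mathbf e_a\in\mathcal V_{d_a}$ with frequencies $\Omega_a\ge0$.

If $\Omega_a>0$, then $e_{a,i}=\omega_i^2\partial_i\phi_a/\Omega_a^2$, and Eq. (4) becomes the usual hydrodynamic eigenvalue equation [1],

$$
T\phi_a=\Omega_a^2\phi_a,\qquad T=\sum_i\omega_i^2\Big(u_i\partial_i-\frac\gamma2h\,\partial_i^2\Big). \tag{6}
$$

The polynomial $\phi_a$ has degree $d_a+2$, so $d_a$ is the level. By Eq. (5), $\phi_a$ is orthogonal to all polynomials of lower degree with weight $h^{\alpha-1}$.

If $\Omega_a=0$, then $\phi_a=0$, that is, $\nabla\cdot(h^\alpha\mathbf e_a)=0$. These zero modes generate relabelings of the fluid elements. The space $\mathcal V_{-1}$ consists of the dipole modes. They have $M=0$ and decouple exactly, so we omit them.

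Finally, we insert $\boldsymbol\eta=\sum_aq_a\mathbf e_a$ into Eq. (2) and obtain

$$
\ddot q_a+\Omega_a^2q_a+\sum_{k\ge3}\frac1{(k-1)!}\sum_{a_2,\dots,a_k}W_{aa_2\cdots a_k}\,q_{a_2}\cdots q_{a_k}=0. \tag{7}
$$

Because the trap is harmonic, only the last term of Eq. (2) contributes to the mixing weights $W$. Expanding $J^{-\gamma}=\exp[\gamma\sum_{l\ge1}(-1)^l\operatorname{tr}M^l/l]$ gives

$$
W_{a_1\cdots a_k}=\frac{(-1)^k}{2(1+\gamma)}\sum_{\sigma\in S_k}\Big\langle h\prod_{(i\,j\cdots l)\in\sigma}\gamma\operatorname{tr}\big(M_{a_i}M_{a_j}\cdots M_{a_l}\big)\Big\rangle . \tag{8}
$$

Here $M_a$ is the gradient matrix of $\mathbf e_a$, and the product runs over the cycles of the permutation $\sigma$.

## III. Perturbative approach

### A. Mixing weights

For polynomials $p$ and $f$, integration by parts gives

$$
\langle h\,f\,\partial_jp\rangle=\big\langle p\,[\,2(\alpha+1)u_jf-h\,\partial_jf\,]\big\rangle . \tag{9}
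$$

Let $p$ be a component of $\mathbf e_a$. The bracket has degree at most $\deg f+1$, so

$$
\langle h\,f\,M_a\rangle=0\qquad\text{if }\deg f<d_a. \tag{10}
$$

This is a classical property of orthogonal polynomials on a ball [16].

Each term of Eq. (8) is a sum of averages of $h$ times one entry from each $M_{a_j}$. An entry of $M_{a_j}$ has degree at most $d_{a_j}$. If one level exceeds the sum of the others, we take $f$ to be the product of the other entries, and Eq. (10) makes the average vanish. Moreover, $M_a$ has parity $(-1)^{d_a}$ under $\mathbf u\to-\mathbf u$, so the average also vanishes when the sum of the levels is odd. We conclude:

**(i)** *For every trap and every $k\ge3$, the weight $W_{a_1\cdots a_k}$ vanishes unless the levels satisfy Eq. (1).*

### B. Higher-order response

Higher orders are controlled by the following *gluing property*: if the lists $(A,c)$ and $(B,c)$ are allowed, then so is $(A,B)$. Indeed, for $a\in A$,

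$$
d_a\le\sum_{A\setminus a}d+d_c\le\sum_{A\setminus a}d+\sum_Bd . \tag{11}
$$

The same holds for members of $B$, and the total is even. Since $d_c\le\sum_Ad$, only finitely many intermediate modes $c$ contribute for given $A$ and $B$.

Suppose that finitely many modes $b$ are excited initially, with amplitudes $\epsilon_b$. Each Taylor coefficient of $q_a(t)$ in the $\epsilon_b$ obeys an oscillator equation. Beyond first order it has zero initial data and is driven by weights $W$ multiplied by lower coefficients. Induction with the gluing property gives:

**(ii)** *The coefficient of $\epsilon_{b_1}\cdots\epsilon_{b_\nu}$ in $q_a(t)$ vanishes at all times unless $(a,b_1,\dots,b_\nu)$ is allowed.*

No nonresonance condition is needed. Appendix B shows that the series converges to an exact solution of Eq. (3) for times of order $\ln(1/\epsilon)$.

### C. Effective couplings of the superfluid

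To describe resonances, we impose irrotationality and then eliminate the nonresonant terms. Both operations preserve the rule.

A zero mode $\boldsymbol\zeta$ generates the symmetry $\delta\boldsymbol\eta=\boldsymbol\zeta+(\boldsymbol\zeta\cdot\nabla)\boldsymbol\eta$ of Eq. (2). Irrotational flows are those for which all the associated conserved charges $(\dot{\boldsymbol\eta},\delta\boldsymbol\eta)$ vanish [17]. With $p_a=\dot q_a$, this condition reads

$$
p_\zeta=-\sum_{a,b}K_{\zeta ab}\,p_aq_b,\qquad K_{\zeta ab}=\big(\mathbf e_a,(\boldsymbol\zeta\cdot\nabla)\mathbf e_b\big). \tag{12}
$$

A nonzero $K_{\zeta ab}$ requires an allowed triple, for the following reasons.

- The field $(\boldsymbol\zeta\cdot\nabla)\mathbf e_b$ has degree at most $d_\zeta+d_b+1$. Orthogonality of $\mathbf e_a$ gives $d_a\le d_\zeta+d_b$.
- Since $\nabla\cdot(h^\alpha\boldsymbol\zeta)=0$, integration by parts gives $K_{\zeta ab}=-K_{\zeta ba}$. Hence $d_b\le d_\zeta+d_a$.
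- The factor multiplying $\boldsymbol\zeta$ has degree at most $d_a+d_b+1$. Orthogonality of $\boldsymbol\zeta$ gives $d_\zeta\le d_a+d_b$.
- Inversion symmetry makes the sum of the levels even.

A relabeling shifts $q_\zeta$ at leading order, so we may choose the labels, order by order, such that every $q_\zeta=0$. The symplectic form then reduces to $\sum dp_a\wedge dq_a$ over the modes with $\Omega_a>0$. In these canonical variables, the Hamiltonian of the superfluid is the formal series

$$
H=\frac12\sum_a(p_a^2+\Omega_a^2q_a^2)+\sum_{k\ge3}\frac1{k!}\sum W_{a_1\cdots a_k}q_{a_1}\cdots q_{a_k}+\frac12\sum_\zeta p_\zeta^2 . \tag{13}
$$

Here $p_\zeta$ is found by iterating Eq. (12), so the last sum begins at fourth order. By the gluing property, the modes in every monomial of $H$, counted with multiplicity, form an allowed list.

Now introduce $z_a=(\Omega_aq_a+ip_a)/\sqrt{2\Omega_a}$. A monomial in $z$ and $z^*$ with nonzero frequency mismatch is removed by the canonical transformation

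$$
H\to H+\{H,\chi\}+\tfrac12\{\{H,\chi\},\chi\}+\cdots,
$$

where $\chi$ is proportional to that monomial divided by its mismatch. A Poisson bracket joins two monomials and deletes one common mode from each, which is exactly the gluing operation. Induction on the order gives:

**(iii)** *The effective Hamiltonian obtained by eliminating nonresonant terms (the Birkhoff normal form) obeys Eq. (1) at every order. Each of its coefficients is a finite sum over intermediate modes.*

Nearly resonant terms may be retained without affecting this conclusion. Nonresonant weights depend on the choice of variables. A resonant three-mode coupling does not change under these transformations, because the bracket of the quadratic Hamiltonian with a cubic generator has no resonant part.

## IV. Resonant mixing in a cigar-shaped trap

We now show that Eq. (1) is optimal for a BEC ($\gamma=1$). In this section we write $\mathbf u=(x,y,z)$ and $(\omega_x^2,\omega_y^2,\omega_z^2)=(1,r,\lambda^2)$.

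Let $\mathcal O_d$ be the space of polynomials of degree $d+2$, even in $x$ and in $y$, that are orthogonal on the ball to all polynomials of lower degree with unit weight. The operator $T=-\frac12\sum_i\omega_i^2\partial_ih\,\partial_i$ is a symmetric matrix on $\mathcal O_d$. It depends linearly on $r$ and $\lambda^2$, and it is regular at $\lambda=0$. An eigenvector with positive eigenvalue yields a mode in $\mathcal V_d$, by Eq. (9) with $\alpha$ replaced by $0$.

Let $P_d=C_d^{(7/2)}$ be the Gegenbauer polynomials, which are orthogonal for the average

$$
[f]=\frac{35}{32}\int_{-1}^1(1-z^2)^3f(z)\,dz .
$$

Consider the displacement and the associated function (4),

$$
\mathbf e=P_d(z)\,(x,\tau y,0),\qquad \phi=P_d(z)\big(x^2+\tau y^2-\tfrac12(1+\tau)h\big). \tag{14}
$$

The integral of $h\,x^{2i+2}y^{2j}$ over a cross section is proportional to $(1-z^2)^{3+i+j}$. It follows that $xP_d$, and likewise $yP_d$, is orthogonal with weight $h$ to every polynomial of degree at most $d$. Thus $\mathbf e\in\mathcal V_d$, and $\phi\in\mathcal O_d$ by Eq. (5).

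We have $\partial_x\phi=(3+\tau)xP_d$ and $\partial_y\phi=(1+3\tau)yP_d$. At $\lambda=0$, therefore, $T\phi=E\phi$ provided that

$$
\tau=E-3,\qquad E^2-3(1+r)E+8r=0. \tag{15}
$$

The two roots $E_\pm$ are independent of $d$. They satisfy $\sqrt{E_+}=2\sqrt{E_-}$ at

$$
r_*=\frac{16+5\sqrt7}9,\qquad E_-=\frac{5+\sqrt7}3,\qquad \tau_-=\frac{\sqrt7-4}3,\qquad \tau_+=\frac{11+4\sqrt7}3 . \tag{16}
$$

Appendix A shows that $E_\pm$ are simple eigenvalues on every $\mathcal O_d$ at $(r,\lambda)=(r_*,0)$. For any finite set of levels, the eigenvalues and displacements therefore continue analytically to nearby $(r,\lambda^2)$. We denote the resulting modes by $(\pm,d)$. We leave them unnormalized, which does not affect whether a weight vanishes.

For a superposition of the fields (14), the Jacobian is

$$
J=\Big(1+\sum_jq_jP_{d_j}\Big)\Big(1+\sum_jq_j\tau_jP_{d_j}\Big).
$$

Since $\langle hf(z)\rangle=\frac47[f]$, the interaction energy is $\frac17[J^{-1}]$. For $k$ modes of type $+$, the limiting weight is

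$$
W=\frac{(-1)^kk!}7\,(1+\tau_++\dots+\tau_+^k)\,[P_{d_1}\cdots P_{d_k}] . \tag{17}
$$

For the three modes $(+,d_1)$, $(-,d_2)$, $(-,d_3)$, it is

$$
\begin{aligned}
W&=-\tfrac17\big(6+2\tau_++4\tau_-+2\tau_-^2+4\tau_+\tau_-+6\tau_+\tau_-^2\big)\,[P_{d_1}P_{d_2}P_{d_3}]\\
&=-\frac{8(14+\sqrt7)}{63}\,[P_{d_1}P_{d_2}P_{d_3}] .
\end{aligned} \tag{18}
$$

Dougall's linearization formula [18] states that $P_iP_j$ is a combination of $P_{|i-j|},P_{|i-j|+2},\dots,P_{i+j}$ with strictly positive coefficients. These indices follow the addition rule for spins $i/2$ and $j/2$. Hence $[P_{d_1}\cdots P_{d_k}]>0$ exactly when the spins $d_j/2$ can be coupled to total spin zero, which is condition (1). Equation (17) and continuity give:

**(iv)** *For every allowed list of $k\ge3$ levels, there is an open set of traps in which some modes of nonzero frequency with these levels have $W\ne0$.*

It remains to tune the triple in Eq. (18) to resonance. The ratio

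$$
\frac{E_+E_-}{(E_++E_-)^2}=\frac{8r}{9(1+r)^2}
$$

decreases strictly for $r>1$. The mismatch $\Omega_{+,d_1}-\Omega_{-,d_2}-\Omega_{-,d_3}$ at $\lambda=0$ therefore changes sign at $r_*$. By continuity, for every sufficiently small $\lambda>0$ it vanishes at some $r(\lambda)$, with $r(\lambda)\to r_*$. The weight there tends to the value (18). Combining this with (i), we obtain:

**(v)** *There is a harmonic trap with modes of levels $d_1,d_2,d_3$ that satisfy $\Omega_1=\Omega_2+\Omega_3$ and have nonzero coupling if and only if $(d_1,d_2,d_3)$ satisfies Eq. (1).*

## V. Comparison with symmetry selection rules

We first recover the pattern found in Ref. [5]. At level zero the matrices $M_a$ are constant, and Eq. (8) for a BEC becomes

$$
W_{a_1\cdots a_k}=\frac{(-1)^k}7\sum_{\sigma\in S_k}\ \prod_{(i\cdots l)\in\sigma}\operatorname{tr}(M_{a_i}\cdots M_{a_l}). \tag{19}
$$

A quadrupole mode has $M=\operatorname{diag}(\beta_x,\beta_y,\beta_z)$. The $ij$ scissors mode has only the entries $M_{ij}=c\,\omega_i^2$ and $M_{ji}=c\,\omega_j^2$, with $c^2=7/(\omega_i^2+\omega_j^2)$. Reflection symmetry requires the numbers of $xy$, $yz$, and $zx$ scissors modes to be all even or all odd. The weight that couples a scissors mode to itself through a quadrupole mode is

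$$
W_{ij,ij,\beta}=-\frac{2\omega_i^2\omega_j^2}{\omega_i^2+\omega_j^2}\,(2\beta_i+2\beta_j+\beta_l), \tag{20}
$$

where $l$ is the third axis. It vanishes for the $xy$ scissors mode when $\beta\propto(1,-1,0)$, which is the exceptional case noted in Ref. [5]. These zeros all reflect spatial symmetries. Above level zero, the inequalities in Eq. (1) give further zeros, as three examples show.

*Spherical trap.* The mode $(n_r,l)$ has $\Omega^2/\omega^2=2n_r^2+2n_rl+3n_r+l$ [1] and level $2n_r+l-2$. For every $l\ge0$, the process

$$
(1,l)+(0,3l+5)\longleftrightarrow(1,4l+5) \tag{21}
$$

is exactly resonant, since the three values of $\Omega^2/\omega^2$ are $3l+5$, $3l+5$, and $4(3l+5)$. Parity and angular momentum allow it. The levels, however, are $l$, $3l+3$, and $4l+5$, so the coupling vanishes.

*Axially symmetric trap.* Take $s\ge2$ co-rotating surface quanta with $\phi_j\propto(x+iy)^{l_j}$ and $l_j\ge2$. A single mode carrying their total angular momentum has level at least $\sum l_j-2$. This exceeds the sum $\sum l_j-2s$ of their levels. Such quanta cannot fuse into one mode at any order or aspect ratio, and the reverse decay is also forbidden.

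*Large quadrupole and scissors oscillations.* Level-zero modes add nothing to the sums in Eq. (1), so they cannot open a forbidden channel. This remains true at finite amplitude. Replace $\mathbf u+\boldsymbol\eta$ by $\Lambda(t)\mathbf u+\boldsymbol\eta$, where $\Lambda(t)\mathbf u$ is an exact affine flow [9] in a static or time-dependent harmonic trap. The terms linear in $\boldsymbol\eta$ drop out of the action, the kinetic and trap terms are diagonal in the level, and

$$
J=\det\Lambda\,\det(1+\Lambda^{-1}M).
$$

Since $\Lambda$ is independent of $\mathbf u$, the derivations of (i) and (ii) apply with time-dependent weights. A weak excitation can thus be modulated by quadrupole and scissors motion of any size, but to first order in its own amplitude it stays within its level.

## VI. Conclusion

We have shown that nonlinear mixing in a harmonically trapped hydrodynamic condensate obeys the rule (1). This extends the selective mixing found among six modes at lowest order [5] to the whole spectrum and to all orders. The rule goes beyond spatial symmetry, and it reduces every effective coupling to a finite sum. As a condition on the levels, it is complete for the mixing weights of every order and for three-mode resonances.

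Two limits should be noted. For four or more modes, we have proved optimality for the weights $W$, but not for the resonant coefficients that include virtual processes. In addition, quantum pressure and trap anharmonicity spoil the polynomial structure, and we have not estimated their effects. Because the hydrodynamic coupling vanishes for a resonance such as Eq. (21), that resonance may be a sensitive probe of these corrections.

## Appendix A

We show that $E_\pm$ are simple eigenvalues on $\mathcal O_d$ at $r=r_*$ and $\lambda=0$. We use $3.247<r_*<3.248$, $E_-<3$, and $10<E_+<10.2$.

A polynomial in $\mathcal O_d$ is determined by its homogeneous part of highest degree. On this part, $T$ acts with $h$ replaced by $-(x^2+y^2+z^2)$. The $z^2$ term lowers the degree $s$ in $(x,y)$ by two. The matrix is therefore block triangular, with one diagonal block for each even $s\le d+2$:

$$
T_s\,x^jy^l=\frac{j(j+1)+r\,l(l+1)}2\,x^jy^l+\binom j2x^{j-2}y^{l+2}+r\binom l2x^{j+2}y^{l-2}.
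$$

Here $j+l=s$, with $j$ and $l$ even. The block $T_0$ is zero, and $T_2$ has the eigenvalues $E_\pm$. We must exclude $E_\pm$ from the blocks with $s\ge4$.

Rescale the monomials with positive ratios $t_l$ between the weights of $l+2$ and $l$. Gershgorin's theorem for columns bounds every eigenvalue of $T_s$ from below by the smallest of the numbers

$$
g_l=j+(1-t_l)\binom j2+r\left(\frac{l(l+1)}2-\frac1{t_{l-2}}\binom l2\right),
$$

where the last term is absent for $l=0$. Choosing all $t_l=1$ gives $g_l\ge s\ge4$, which excludes $E_-$.

For $s\ge6$, choose $t_0=0.7$, $t_2=0.8$, $t_4=0.9$, and $t_l=1$ otherwise. Then

$$
g_0\ge10.5,\qquad g_2\ge5.2+\tfrac{11}7r,\qquad g_4\ge2.1+\tfrac52r,\qquad g_6\ge\tfrac{13}3r,
$$

and $g_l\ge8r$ for $l\ge8$. All of these exceed $10.2$, which excludes $E_+$.

For $s=4$,

$$
\det(T_4-E)=(10-E)\big\{(3+3r-E)(10r-E)-6r\big\}-6r(10r-E).
$$

At $E=E_+$ we have $3+3r-E=E_->2.5$, $10r-E>22$, and $6r<20$. Both terms are negative, so $E_+$ is not an eigenvalue of $T_4$.

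## Appendix B

We prove convergence of the perturbation series by the method of majorants. Let $\boldsymbol\eta(0)$ and $\dot{\boldsymbol\eta}(0)$ be $\epsilon$ times fixed combinations of modes with levels at most $D$, where $D\ge1$. Write $\boldsymbol\eta=\sum_{\nu\ge1}\epsilon^\nu\boldsymbol\eta^{(\nu)}$. The force in Eq. (3) has the form

$$
\mathbf F=\boldsymbol\eta+A(M)\mathbf u+h\,B(M)\,\partial M,
$$

where $A$ and $B$ are analytic at $M=0$ and $A(0)=0$. By induction, $\boldsymbol\eta^{(\nu)}$ is a polynomial of degree at most $\nu D+1$.

Let $\|f\|$ be the sum of the absolute values of all coefficients of $f$. This norm is submultiplicative, bounds $|f|$ on the ball, and satisfies $\|\partial_jf\|\le(\deg f)\|f\|$. For any $t_0>0$, define

$$
X_\nu=\sup_{0\le t\le t_0}e^{-\nu\kappa t}\big(\|\boldsymbol\eta^{(\nu)}\|+\|M^{(\nu)}\|\big),\qquad X(\epsilon)=\sum_\nu X_\nu\epsilon^\nu .
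$$

At order $\nu$, the derivative in $\partial M$ costs a factor of at most $\nu D$. Taking the gradient of $\mathbf F$ costs a further factor of order $\nu D$. Hence

$$
\|\ddot{\boldsymbol\eta}^{(\nu)}\|+\|\ddot M^{(\nu)}\|\le\nu^2D^2e^{\nu\kappa t}\,\Phi(X)_\nu .
$$

Here the subscript denotes the coefficient of $\epsilon^\nu$. The function $\Phi$ is a convergent power series with nonnegative coefficients, with $\Phi(0)=0$ and $\Phi'(0)>0$, and it depends only on $\gamma$ and the trap.

Integrating twice in time gives

$$
X_\nu\le c_0\,\delta_{\nu1}+(D/\kappa)^2\,\Phi(X)_\nu ,
$$

where $c_0$ is fixed by the initial data and $\kappa$. We choose $\kappa^2=2D^2\Phi'(0)$ and move the term linear in $X_\nu$ to the left. By induction, the coefficients of $X$ are then bounded by those of the solution of

$$
Y=2c_0\epsilon+\frac{\Phi(Y)-\Phi'(0)Y}{\Phi'(0)},\qquad Y(0)=0 .
$$

This solution is analytic at $\epsilon=0$ by the implicit function theorem. Thus $X_\nu\le C^\nu$, with $C$ independent of $t_0$.

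The series and its derivatives therefore converge for $C|\epsilon|e^{\kappa t}<1$. After enlarging $C$, the matrix $M$ stays small in this range, and the sum solves Eq. (3). A mode of level $d$ appears only at orders $\nu\ge d/D$. As long as $C|\epsilon|e^{\kappa t}\le\frac12$, its amplitude is bounded by a constant, independent of the mode, times $(C|\epsilon|e^{\kappa t})^{\lceil d/D\rceil}$.

## References

[1] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[2] M. Fliesser, A. Csordás, P. Szépfalusy, and R. Graham, Phys. Rev. A **56**, R2533 (1997); P. Öhberg *et al.*, Phys. Rev. A **56**, R3346 (1997); A. Csordás and R. Graham, Phys. Rev. A **59**, 1477 (1999).

[3] G. Hechenblaikner *et al.*, Phys. Rev. Lett. **85**, 692 (2000); E. Hodby *et al.*, Phys. Rev. Lett. **86**, 2196 (2001).

[4] M. Yamazaki *et al.*, J. Phys. Soc. Jpn. **84**, 044001 (2015).

[5] T. Mizoguchi, S. Watabe, and T. Nikuni, arXiv:1612.08268.

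[6] F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A **56**, 4855 (1997).

[7] U. Al Khawaja and H. T. C. Stoof, arXiv:cond-mat/0107567.

[8] G. Hechenblaikner, S. A. Morgan, E. Hodby, O. M. Maragò, and C. J. Foot, arXiv:cond-mat/0105394.

[9] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); P. Storey and M. Olshanii, arXiv:cond-mat/9903211; M. Meister *et al.*, arXiv:1701.06789.

[10] S. A. Morgan, S. Choi, K. Burnett, and M. Edwards, Phys. Rev. A **57**, 3818 (1998).

[11] S. Sinha and Y. Castin, Phys. Rev. Lett. **87**, 190402 (2001).

[12] A. K. Schenk, P. Arras, É. É. Flanagan, S. A. Teukolsky, and I. Wasserman, arXiv:gr-qc/0101092; J. Horák, arXiv:0805.2059.

[13] S. Fogelström *et al.*, arXiv:0802.1594.

[14] J. Brink, S. A. Teukolsky, and I. Wasserman, arXiv:gr-qc/0409048.

[15] I-S. Yang, arXiv:1501.00998.

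[16] C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed. (Cambridge University Press, 2014).

[17] R. Salmon, Annu. Rev. Fluid Mech. **20**, 225 (1988).

[18] *NIST Digital Library of Mathematical Functions*, Eq. 18.18.22; G. E. Andrews, R. Askey, and R. Roy, *Special Functions* (Cambridge University Press, 1999), Sec. 6.8.
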